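# Nonparanormal Information Estimation: A Short Proof of the Error Bound and a Correction of Its Constant

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the mean squared error of the Spearman-based estimator of mutual information in a $D$-dimensional nonparanormal (Gaussian copula) model. The main theorem of Singh and Póczos (2017) bounds this error by a constant $C$ times $D^2/(z^2n)+\log^2(|\Sigma_z|/|\Sigma|)$. We give a short, elementary proof of this inequality with $C=160D$, for every sample size $n$, regularization level $z$ and latent covariance $\Sigma$. The original paper treats $C$ as independent of $D$. We show that this reading is false: any constant that works for all $n$, $z$ and $\Sigma$ is at least $D/100$. We also recover a dimension-free constant under two additional conditions, neither of which can be dropped.

## 1. Introduction

This paper concerns the accuracy with which the mutual information $I$ of a nonparanormal distribution on $\mathbb R^D$ can be estimated from $n$ i.i.d. samples. Singh and Póczos (2017) estimate the latent covariance $\Sigma$ from Spearman's rank correlations, raise all eigenvalues below a threshold $z$ to $z$, and take a log-determinant. Write $\Sigma_z$ for the result of applying the same thresholding to $\Sigma$. Their main result, Theorem 8, says that for a nonparanormal distribution there is a constant $C$ with

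$$
\mathbb E\big[(\hat I_{\rho,z}-I)^2\big]\le C\left(\frac{D^2}{z^2n}+\log^2\frac{|\Sigma_z|}{|\Sigma|}\right).\tag{1}
$$

All references to their paper are to the arXiv version of February 2017. The theorem has two readings:

1. **Constant chosen after the distribution:** This is the order of quantifiers in the statement. We prove this version in full, with an explicit constant that depends only on $D$.
2. **Dimension-free constant:** This is how the theorem is used in their Sections 3, 8 and 9. We do not prove this version, because it is false, even for independent Gaussian coordinates.

The **main goal of this paper** is a simple proof of (1) whose constant has the best possible order in $D$. The proof has two steps. Each empirical rank correlation has error $O(n^{-1/2})$, and the thresholded log-determinant is a Lipschitz function of a symmetric matrix. It needs no bias–variance decomposition, exponential concentration inequality or random matrix bound.

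**Paper Organization:** Section 2 sets up the problem, Section 3 reviews earlier work, and Section 4 defines the estimator. Section 5 states the upper bounds, Section 6 gives the counterexamples, and Section 7 concludes. Proofs are in the Appendix. The proof of (1) consists of Appendices A and B.1.

## 2. Problem statement and notation

**Definition 1 (Multivariate mutual information).** If $X$ has density $p$ on $\mathbb R^D$ with marginal densities $p_1,\dots,p_D$, then
$$I=I(X):=\mathbb E\log\frac{p(X)}{\prod_j p_j(X_j)}.$$

**Definition 2 (Nonparanormal distribution).** We write $X\sim\mathcal{NPN}(\Sigma;f)$ if $(f_1(X_1),\dots,f_D(X_D))\sim\mathcal N(0,\Sigma)$, where each $f_j$ is a diffeomorphism and $\Sigma$ is positive definite with unit diagonal.

Replacing $f_j$ by $-f_j$ changes neither the data nor the spectrum of $\Sigma$, so we take every $f_j$ to be increasing. The Jacobian of $f$ cancels from the ratio in Definition 1. Hence, with $Z=f(X)$,
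$$I=-\tfrac12\log|\Sigma|+\tfrac12\mathbb E\big[Z^TZ-Z^T\Sigma^{-1}Z\big]=-\tfrac12\log|\Sigma|.$$

**Formal Problem Statement:** *Bound the mean squared error (MSE) of $\hat I_{\rho,z}$, computed from $n\ge2$ independent samples $X_1,\dots,X_n\sim\mathcal{NPN}(\Sigma;f)$.*

**Other notation:** From now on, $X_{i,j}$ is coordinate $j$ of sample $i$, and $F_j$ is its CDF. Its rank among $X_{1,j},\dots,X_{n,j}$ is $R_{i,j}$; ties have probability zero. For matrices, $|A|$, $\|A\|_2$ and $\|A\|_F$ are the determinant, spectral norm and Frobenius norm. We write $\langle A,B\rangle=\operatorname{tr}(A^TB)$, $A\circ B$ for the entrywise product, and $I_D$ for the identity. For a random variable, $\|\xi\|_{L^q}=(\mathbb E|\xi|^q)^{1/q}$.

## 3. Related Work and Our Contributions

### 3.1 The Original Proof

Singh and Póczos treat bias and variance separately. For the bias they invoke the spectral norm bound of Mitra and Zhang (2014). For the variance they combine a resampling analysis of the ranks, contractivity of a projection, and McDiarmid's inequality.

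Both parts use their Lemma 12, which asserts that $\big|\log|A|-\log|B|\big|\le\|A-B\|_F/\lambda$ whenever $A,B\succeq\lambda I_D\succ0$. This inequality lacks a factor $\sqrt D$. For $A=2I_D$ and $B=I_D$ it reads $D\log2\le\sqrt D$, which fails for $D\ge3$. We know of no other proof of (1) and no earlier correction.

### 3.2 Rank Correlation Matrices

Our tools are classical, and we reprove the forms we need. Writing ranks as sums of signs and comparing them with CDF values goes back to Hoeffding (1948) and Hájek (1968). Entrywise error bounds for Spearman's matrix are well known; see Liu et al. (2012). The doubly stochastic matrix of eigenvector overlaps is the device behind the inequality of Hoffman and Wielandt (1953) and Klein's trace inequality (see Carlen, 2010). Our Lemma 8 is a standard consequence of the former. In Appendix B.2 we handle the sine transform by Taylor expansion and Schur products, as Wegkamp and Zhao (2016) did for Kendall's $\tau$; see also El Karoui (2009).

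For independent coordinates and $D/n\to y\in(0,1)$, Chen and Wang (2024) prove a central limit theorem for the log-determinant of the untransformed Spearman matrix. Its centering has order $D^2/n$, which agrees with the second-order term in our Theorem 4.

The **main contributions** of this paper are:

1. A short proof of (1) with $C=160D$ and no further assumptions.
2. A proof that the order $D$ of this constant is optimal.
3. A refinement of the same argument that gives an absolute constant when $D^2\le z^2n$ and $z$ is separated from the spectrum of $\Sigma$.

## 4. The Nonparanormal Information Estimator

### 4.1 Estimating $\Sigma$ by rank correlation

Define vectors $Y_i,\hat Y_i\in[-1,1]^D$ by
$$Y_{i,j}:=2F_j(X_{i,j})-1,\qquad \hat Y_{i,j}:=\frac{2R_{i,j}-n-1}{\sqrt{n^2-1}}.$$
Each $Y_{i,j}$ is uniform on $[-1,1]$, and each column of $\hat Y$ has empirical mean $0$ and variance $1/3$. The population and empirical Spearman matrices are therefore
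$$\rho=3\,\mathbb E[Y_1Y_1^T],\qquad\hat\rho=\frac3n\sum_{i=1}^n\hat Y_i\hat Y_i^T.$$

Let $s(x):=2\sin(\pi x/6)$, which is $(\pi/3)$-Lipschitz. The correlation of a bivariate Gaussian equals $s$ of its Spearman correlation (Kruskal, 1958). Thus $\Sigma=s(\rho)$ entrywise, and $\Sigma$ is estimated by $\hat\Sigma:=s(\hat\rho)$.

### 4.2 Regularization and estimating $I$

For a symmetric matrix $A$ and $z>0$, obtain $A_z$ by replacing each eigenvalue $\alpha$ of $A$ by $\max\{\alpha,z\}$. The estimator is
$$\hat I_{\rho,z}:=-\tfrac12\log|\hat\Sigma_z|.$$
We abbreviate
$$\delta:=\frac{D}{z\sqrt n},\qquad L:=\log\frac{|\Sigma_z|}{|\Sigma|}\ge0,$$
so that the right side of (1) is $C(\delta^2+L^2)$.

## 5. Upper Bounds on the Error of $\hat I_{\rho,z}$

We begin with the main result.

**Theorem 3.** *For every nonparanormal distribution on $\mathbb R^D$, every $n\ge2$ and every $z>0$,*
$$\mathbb E\big[(\hat I_{\rho,z}-I)^2\big]\le160D\cdot\frac{D^2}{z^2n}+\frac12\log^2\frac{|\Sigma_z|}{|\Sigma|}.$$
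*In particular, (1) holds with $C=160D$.*

The factor $D$ allows for the errors of all $D$ eigenvalues to add up without cancellation. For eigenvalues well above the threshold, the first-order errors largely cancel, as the next result shows.

**Theorem 4.** *In the setting of Theorem 3, let $m$ be the number of eigenvalues of $\Sigma$ smaller than $2z$, counted with multiplicity. Then*
$$\|\hat I_{\rho,z}-I\|_{L^2}\le9(1+\sqrt m)\,\delta+46\,\delta^2+\tfrac12L.$$

**Corollary 5.** *Suppose that $D^2\le z^2n$ and that $\Sigma$ has no eigenvalue in $(z/2,2z)$. Then (1) holds with $C=3300$.*

For example, let $\lambda$ be the smallest eigenvalue of $\Sigma$ and take $z=\lambda/2$. Then $L=0$, and the MSE is $O(D^2/(\lambda^2n))$ for $n\ge4D^2/\lambda^2$. So the rate announced by Singh and Póczos holds for this choice of $z$ whenever that rate is small. No bound on $\|\Sigma\|_2$ is required.

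## 6. Lower Bounds in terms of $D$

The dimension-free reading of (1) already fails for the simplest nonparanormal distribution.

**Proposition 6.** *Let the samples be drawn from $\mathcal N(0,I_D)$, so that $I=0$, and $L=0$ for all $z\le1$.*

*(a) For every fixed $z\in(0,1)$ and $n\ge2$,*
$$\lim_{D\to\infty}D^{-2}\,\mathbb E\big[\hat I_{\rho,z}^2\big]=\tfrac14\log^2z.$$

*(b) For $z=1$ and every fixed $D\ge2$,*
$$\liminf_{n\to\infty}\,n\,\mathbb E\big[\hat I_{\rho,1}^2\big]\ge\frac{D^3}{100}.$$

By (a), an absolute constant in (1) would satisfy $C\ge\frac14nz^2\log^2z$ for every $n$, which is impossible. By (b), a constant that works for all $n$, $z$ and $\Sigma$ in dimension $D\ge2$ is at least $D/100$. The constant in Theorem 3 thus has optimal order.

In both examples $\|\Sigma\|_2=1$ and $z$ is at most the smallest eigenvalue of $\Sigma$. They therefore also refute the dimension-free reading of Corollary 9 of Singh and Póczos, even if $C$ may depend on $\|\Sigma\|_2$.

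Finally, example (a) with $z=1/2$ satisfies the spectral condition of Corollary 5, and example (b) satisfies its sample size condition. Neither condition can be dropped.

## 7. Conclusions and Future Work

Inequality (1) follows from an entrywise moment bound and a Lipschitz bound. Its best uniform constant has order $D$, and the constant is absolute under the conditions of Corollary 5.

Our lower bounds concern this particular estimator and are not minimax bounds. It is natural to ask whether a bias correction can remove the $\delta^2$ term from Theorem 4. For Gaussian data, such a correction attains MSE of order $D/n$ when $D/n$ is small (Cai et al., 2015).

## A. Lemmas

**Lemma 7 (Entrywise error).** *For all $i,j,k$,*
$$\|\hat Y_{i,j}-Y_{i,j}\|_{L^4}\le\frac2{\sqrt n}\qquad\text{and}\qquad\|\hat\rho_{j,k}-\rho_{j,k}\|_{L^4}\le\frac{17}{\sqrt n}.$$

**Proof:** A variable with values in $[-1,1]$ has variance at most $1$ and fourth central moment at most $4$. The average $\bar\xi$ of $N$ i.i.d. such variables therefore satisfies
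$$\|\bar\xi-\mathbb E\bar\xi\|_{L^4}\le\frac{(4N+3N(N-1))^{1/4}}N\le\sqrt{2/N}.\tag{2}$$

With $a:=\sqrt{(n-1)/(n+1)}\in[1-1/n,1]$, we have
$$\hat Y_{i,j}=\frac a{n-1}\sum_{\ell\ne i}\operatorname{sign}(X_{i,j}-X_{\ell,j}).$$
Given $X_i$, the signs are i.i.d. with mean $Y_{i,j}$. By (2),
$$\|\hat Y_{i,j}-Y_{i,j}\|_{L^4}\le\sqrt{\frac2{n+1}}+\frac1n\le\frac2{\sqrt n}.$$

Next, write
$$\hat\rho_{j,k}-\rho_{j,k}=\frac3n\sum_i\big(\hat Y_{i,j}\hat Y_{i,k}-Y_{i,j}Y_{i,k}\big)+\frac3n\sum_i\big(Y_{i,j}Y_{i,k}-\mathbb E[Y_{i,j}Y_{i,k}]\big).$$
All factors lie in $[-1,1]$, so the first term has $L^4$ norm at most $12/\sqrt n$. By (2), the second has $L^4$ norm at most $3\sqrt{2/n}\le5/\sqrt n$. ∎

**Lemma 8 (Lipschitz bound on the thresholded log-determinant).** *For symmetric $A,B\in\mathbb R^{D\times D}$ and $z>0$,*
$$\big|\log|A_z|-\log|B_z|\big|\le\frac{\sqrt D}z\|A-B\|_F.$$

**Proof:** Let $(\alpha_j,u_j)$ and $(\beta_k,v_k)$ be orthonormal eigenpairs of $A$ and $B$. The weights $w_{j,k}:=(u_j^Tv_k)^2$ sum to $1$ along each row and each column. Also, $u_j^T(A-B)v_k=(\alpha_j-\beta_k)u_j^Tv_k$. With $g(x):=\log\max\{x,z\}$, these two facts give
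$$
\log|A_z|-\log|B_z|=\sum_{j,k}w_{j,k}\big(g(\alpha_j)-g(\beta_k)\big),\qquad
\|A-B\|_F^2=\sum_{j,k}w_{j,k}(\alpha_j-\beta_k)^2.\tag{3}
$$
Since $g$ is $(1/z)$-Lipschitz on $\mathbb R$ and the total weight is $D$, the claim follows from Cauchy–Schwarz. ∎

## B. Proofs of Main Results

### B.1 The general upper bound

**Proof of Theorem 3:** By Lemma 8 and the Lipschitz bound on $s$,
$$2|\hat I_{\rho,z}-I|\le\big|\log|\hat\Sigma_z|-\log|\Sigma_z|\big|+L\le\frac{\pi\sqrt D}{3z}\|\hat\rho-\rho\|_F+L.$$
Lemma 7 gives $\mathbb E\|\hat\rho-\rho\|_F^2\le289D^2/n$. Squaring and using $(x+y)^2\le2x^2+2y^2$,
$$\mathbb E\big[(\hat I_{\rho,z}-I)^2\big]\le\frac{289\pi^2}{18}\cdot\frac{D^3}{z^2n}+\frac{L^2}2,$$
and $289\pi^2/18<160$. ∎

### B.2 Upper bounds with absolute constants

**Proof of Theorem 4:** Put $\Delta:=\hat\Sigma-\Sigma$ and $T:=\log|\hat\Sigma_z|-\log|\Sigma_z|$. We use the notation of (3) with $A=\hat\Sigma$ and $B=\Sigma$, and set
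$$H:=\sum_{k:\,\beta_k\ge2z}\beta_k^{-1}v_kv_k^T.$$
Then $\|H\|_2\le1/(2z)$ and $\|H\|_F\le\operatorname{tr}H\le\sum_k\beta_k/(4z^2)=D/(4z^2)$.

*Step 1: Linearizing the logarithm.* If $\beta\ge2z$ and $t\ne z$, then
$$|g'(t)-1/\beta|\le\frac{|t-\beta|}{2z^2}.$$
Indeed, for $t>z$ the left side equals $|t-\beta|/(t\beta)$. For $t<z$ it equals $1/\beta\le1/(2z)$, while $|t-\beta|\ge z$. Integrating, for every real $\alpha$,
$$\Big|g(\alpha)-g(\beta)-\frac{\alpha-\beta}\beta\Big|\le\frac{(\alpha-\beta)^2}{4z^2}.$$

Apply this to the terms of (3) with $\beta_k\ge2z$, noting that $\sum_jw_{j,k}(\alpha_j-\beta_k)=v_k^T\Delta v_k$. The other terms have total weight $m$, and we bound them as in Lemma 8. This gives
$$|T-\langle H,\Delta\rangle|\le\frac{\sqrt m}z\|\Delta\|_F+\frac{\|\Delta\|_F^2}{4z^2}.$$
By Lemma 7, $\big\|\|\Delta\|_F^2\big\|_{L^2}\le\sum_{j,k}\|\Delta_{j,k}\|_{L^4}^2\le18^2D^2/n$. Hence
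$$\|T-\langle H,\Delta\rangle\|_{L^2}\le18\sqrt m\,\delta+81\delta^2.\tag{4}$$

*Step 2: Linearizing the sine.* On $[-1,1]$ we have $|s''|\le\pi^2/36<2/7$. Therefore
$$\Delta=s'(\rho)\circ(\hat\rho-\rho)+Q,\qquad|Q_{j,k}|\le\tfrac17(\hat\rho_{j,k}-\rho_{j,k})^2,$$
where $s'$ acts entrywise. With $W:=H\circ s'(\rho)$, we get $\langle H,\Delta\rangle=\langle W,\hat\rho-\rho\rangle+\langle H,Q\rangle$. By Cauchy–Schwarz and Lemma 7,
$$\|\langle H,Q\rangle\|_{L^2}\le\frac D{4z^2}\cdot\frac{289D}{7n}\le11\delta^2.\tag{5}$$

*Step 3: The linear term.* The Schur product theorem states that entrywise products of positive semidefinite matrices are positive semidefinite. If $P\succeq0$ has unit diagonal, it gives $(\|H\|_2I_D\pm H)\circ P\succeq0$, that is, $\|H\circ P\|_2\le\|H\|_2$.

Every entrywise power of $\rho$, including the all-ones matrix, is such a $P$. Expanding $s'(x)=\frac\pi3\cos(\pi x/6)$ in its power series thus yields
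$$\|W\|_2\le\tfrac\pi3\cosh(\pi/6)\,\|H\|_2\le1/z.$$

Since $W$ is symmetric and deterministic,
$$\langle W,\hat\rho-\rho\rangle=\frac3n\sum_i(\hat Y_i-Y_i)^TW(\hat Y_i+Y_i)+\frac3n\sum_i\big(Y_i^TWY_i-\mathbb E[Y_i^TWY_i]\big).$$
In the first sum, $\|\hat Y_i+Y_i\|_2\le2\sqrt D$ and $\mathbb E\|\hat Y_i-Y_i\|_2^2\le4D/n$. In the second, the variables $Y_i^TWY_i$ are i.i.d. and bounded in absolute value by $D/z$. So
$$\|\langle W,\hat\rho-\rho\rangle\|_{L^2}\le12\delta+3\delta.\tag{6}$$

Adding (4), (5) and (6) gives $\|T\|_{L^2}\le(15+18\sqrt m)\delta+92\delta^2$. The theorem follows from $\hat I_{\rho,z}-I=-(T+L)/2$. ∎

**Proof of Corollary 5:** Each of the $m$ eigenvalues below $2z$ is at most $z/2$, so it contributes at least $\log2$ to $L$. Thus $\sqrt m\le m\le L/\log2$. Since $\delta\le1$, Theorem 4 gives $\|\hat I_{\rho,z}-I\|_{L^2}\le55\delta+14L$. By Cauchy–Schwarz, (1) holds with constant $55^2+14^2<3300$. ∎

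### B.3 Lower bounds in terms of $D$

**Proof of Proposition 6(a):** Each column of $R$ is one of $n!$ permutations, and equal columns of $R$ give equal rows of $\hat\Sigma$. Hence $\hat\Sigma$ has rank at most $n!$. Its entries lie in $[-1,1]$, so its eigenvalues are at most $D$. For $D\ge n!$ it follows that, almost surely,
$$D\log z\le\log|\hat\Sigma_z|\le(D-n!)\log z+n!\log D.$$
Thus $\hat I_{\rho,z}/D\to-\frac12\log z$ uniformly as $D\to\infty$. ∎

**Proof of Proposition 6(b):** Let $G$ be a symmetric $D\times D$ matrix with zero diagonal and independent $\mathcal N(0,1)$ entries above the diagonal. We first verify the classical limit $\sqrt n(\hat\rho-I_D)\to G$ in distribution.

Let $y_j,\hat y_j\in\mathbb R^n$ be the $j$th columns of $Y$ and $\hat Y$. For $j\ne k$,
$$\hat y_j^T\hat y_k-y_j^Ty_k=(\hat y_j-y_j)^T\hat y_k+(\hat y_k-y_k)^Ty_j.$$
Each term on the right has the form $b^Tc$, with $b$ and $c$ independent. Lemma 7 gives $\mathbb E\|b\|_2^2\le4$. Also $\mathbb E[cc^T]\preceq I_n$, because
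$$\mathbb E[y_jy_j^T]=\tfrac13I_n,\qquad\mathbb E[\hat y_k\hat y_k^T]=\tfrac n{3(n-1)}\big(I_n-\tfrac1n\mathbf 1\mathbf 1^T\big).$$
The second identity holds since the entries of $\hat y_k$ are exchangeable, have variance $1/3$, and sum to zero.

Hence $\mathbb E[(b^Tc)^2]\le4$, and $\sqrt n\,\hat\rho_{j,k}-3y_j^Ty_k/\sqrt n\to0$ in $L^2$. The variables $3Y_{1,j}Y_{1,k}$, $j<k$, are centered and uncorrelated, with variance $1$. The multivariate central limit theorem now gives the claimed limit. By the delta method, $\sqrt n(\hat\Sigma-I_D)\to\frac\pi3G$ in distribution.

Let $\mu_j$ and $\gamma_j$ be the ordered eigenvalues of $\hat\Sigma-I_D$ and $G$. Eigenvalues depend continuously on the matrix, and $\operatorname{tr}G=0$. So, in distribution,
$$\sqrt n\,|\hat I_{\rho,1}|=\frac{\sqrt n}2\sum_j\log\big(1+\max\{\mu_j,0\}\big)\longrightarrow\frac\pi6\sum_j\max\{\gamma_j,0\}=\frac\pi{12}\sum_j|\gamma_j|.$$
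Put $M_q:=\mathbb E\sum_j|\gamma_j|^q$. Fatou's lemma and Jensen's inequality give
$$\liminf_{n\to\infty}n\,\mathbb E\big[\hat I_{\rho,1}^2\big]\ge\frac{\pi^2}{144}M_1^2.$$

We have $M_2=D(D-1)$. The diagonal entries of $G^2$ have second moment $D^2-1$, and its off-diagonal entries have second moment $D-2$. Hence $M_4=\mathbb E\|G^2\|_F^2=D(D-1)(2D-1)$. Hölder's inequality, $M_2\le M_1^{2/3}M_4^{1/3}$, yields
$$M_1^2\ge\frac{M_2^3}{M_4}=\frac{D^2(D-1)^2}{2D-1}\ge\frac{D^3}6\qquad(D\ge2).$$
Since $\pi^2/864>1/100$, the claim follows. ∎
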